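\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Sharp Opacity Threshold and Uniform Convergence for Parallel Low-Rank Integrators in Nonlinear Thermal Radiative Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal radiation couples high-dimensional transport to a stiff nonlinear material equation, often in media whose opacity jumps by orders of magnitude. Patwardhan and Kusch proposed a parallel low-rank integrator for this system and stated that it is energy stable under a mixed hyperbolic and parabolic CFL condition. We show that a condition of this type suffices if and only if the ratio of the largest to the smallest total cross-section is below $9+4\sqrt5$. Dropping the coefficient step removes this restriction. We then construct a rank-adaptive integrator made of two independent solves at the current rank. It is asymptotic-preserving and conservative, and it keeps the temperature within prescribed bounds. It satisfies the energy inequality for all step sizes, all nonnegative opacities and reflecting-transmitting walls. For periodic, smooth, well-prepared data and temperature-dependent opacities, it converges with first order in time and space, uniformly in the Knudsen number. This error bound needs no CFL condition and no low-rank or tangency assumption.
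\end{abstract}

\noindent\textit{Keywords:} thermal radiative transfer, dynamical low-rank approximation, parallel BUG, energy stability, uniform error bound

\noindent\textbf{MSC Codes:} 65M12, 65M15, 35Q49, 65F55

\section{Introduction}

Thermal radiative transfer describes photons that cross a material, heat it, and are emitted again. It governs stellar interiors and the X-ray drive in inertial confinement fusion. The unknowns are a particle density $f(t,x,\Omega)$ and a material temperature $T(t,x)$.

Three features make the system hard to simulate. The density depends on up to six variables. The equations become stiff as the Knudsen number $\eps$ tends to zero, so a scheme should be asymptotic-preserving (AP), that is, reduce to a discretization of the limiting Rosseland equation. Finally, opacities vary strongly with the material and the temperature.

Dynamical low-rank approximation \cite{KL} addresses the first difficulty by evolving a factorization of the solution. The augmented basis-update \& Galerkin (BUG) integrator \cite{CKL22} updates the bases and then solves a Galerkin problem at twice the rank. The parallel BUG integrator \cite{CKL24} avoids this serial step. In return it is no longer a Galerkin method, and it does not automatically inherit energy estimates.

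AP low-rank schemes based on a macro--micro decomposition \cite{LM,KS} were developed in \cite{EHW,EHK} for linear transport and in \cite{PFK} for linearized thermal radiation. For linear transport, the scheme of \cite{LJZX1} is stable without a CFL condition when $\eps/\Delta x$ is small compared with the cross-section. Unconditional stability is obtained in \cite{CCE}, and in \cite{LJZX2} for constant coefficients in one dimension. These methods contain serial steps. Implicit low-rank solvers for thermal radiation are designed in \cite{Haut}.

The closest work is that of Patwardhan and Kusch \cite{PK}, who apply the parallel integrator to the nonlinear equations. They prove energy stability of their full-rank scheme under a CFL condition. They state the same result for the low-rank scheme \cite[Section~4.2]{PK}, supported by a comparison with the augmented integrator.

Less is known about convergence. The bound of \cite{CKL24} assumes that the vector field is almost tangent to the low-rank manifold. It also involves a Lipschitz constant, which here grows like $\eps^{-2}+(\eps\Delta x)^{-1}$. The linear diffusion limit is analyzed in \cite{DEL}. Mesh-independent bounds for implicit step-and-truncate methods are proved in \cite{HY} for reaction--diffusion and Vlasov--Poisson equations. We know of no bound for a parallel integrator that is uniform in $\eps$ and $\Delta x$. Our contributions are the following.
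\begin{itemize}
\item \textit{The exact range of the stability theorem of \cite{PK}.} The scheme is energy stable under a mixed CFL condition precisely when the opacity contrast is below $9+4\sqrt5\approx17.94$. In particular, the theorem fails as stated. A cheaper variant is stable for every contrast (Theorem~\ref{thm:threshold}).
\item \textit{A parallel integrator without restrictions on the step size or the opacities.} It is conservative and AP, preserves temperature bounds, and satisfies the energy inequality with physical walls (Theorems~\ref{thm:solve}--\ref{thm:energy}).
\item \textit{Uniform convergence for the nonlinear problem.} The error is $O(\Delta t+\Delta x)$ plus a term proportional to the truncation tolerance. The constant is independent of $\eps$, the mesh, the rank and the singular values (Theorem~\ref{thm:conv} and Proposition~\ref{prop:reg}).
\end{itemize}

Section~\ref{sec:back} fixes the model and its discretization. Section~\ref{sec:imex} treats the scheme of \cite{PK}, and Section~\ref{sec:new} the new integrator. The two longest proofs are in the appendices.

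\section{Background}\label{sec:back}

\subsection{Thermal radiative transfer equations}

We use discrete ordinates throughout. There are $N_q$ directions $\Omega\in\R^d$, $d\le3$, with $|\Omega|\le1$ and positive weights summing to one. The weighted average is $\av{\cdot}$. The rule is invariant under the sign change of each coordinate, and $\av{\Omega_v^2}=1/3$ for $v=1,\dots,d$. After scaling out the physical constants, the gray equations are
\begin{equation}\label{eq:rte}
\eps^2\partial_tf+\eps\,\Omega\cdot\nabla f=\sigma^a(B(T)-f)+\sigma^s(\phi-f),\qquad
\eps^2c_\nu\partial_tT=\sigma^a(\phi-B(T)).
\end{equation}
Here $\phi=\av f$, $B(T)=T^4$ and $c_\nu(x)>0$. The cross-sections $\sigma^a,\sigma^s$ are nonnegative, and $\sigma=\sigma^a+\sigma^s$.

The domain $\mathcal D$ is a box, either periodic or bounded by walls. At a wall with reflectivity $\rho\in[0,1]$ and temperature $T_B$, the incoming density is $\rho f'+(1-\rho)B(T_B)$, where the prime denotes specular reflection.

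With $f=\phi+\eps g$ and $\phi=B(T)+\eps^2h$ we obtain the macro--micro system
\begin{subequations}\label{eq:mm}
\begin{gather}
\eps^2\partial_tg+\eps(I-\av{\cdot})\,\Omega\cdot\nabla g+\Omega\cdot\nabla\phi=-\sigma g,\label{eq:mmg}\\
\partial_t\phi+\av{\Omega\cdot\nabla g}=-\sigma^ah,\qquad c_\nu\partial_tT=\sigma^ah .
\end{gather}
\end{subequations}
Its limit as $\eps\to0$ is the Rosseland equation
\begin{equation}\label{eq:ross}
\partial_t\big(c_\nu T+B(T)\big)=\nabla\cdot\Big(\frac1{3\sigma}\nabla B(T)\Big).
\end{equation}

\subsection{Spatial discretization}

We use the staggered grid of \cite{KFJ,PK}. On $\mathcal D=\prod_v[0,N_v\Delta x_v]$ the nodes are $x=(i_v\Delta x_v/2)_v$ with $0\le i_v\le2N_v$, and opposite faces are identified in the periodic case. The variables $\phi,T,h$ live on the set $\mathcal K^C$ of nodes with $\sum i_v$ even. The variable $g$ lives on the remaining set $\mathcal K^I$ and takes values in $\mathcal V=\{u\in\R^{N_q}:\av u=0\}$. We put $\Delta x=\max_v\Delta x_v$.

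A node has weight $\omega_x=\prod_v\Delta x_v$. A grid line $\Gamma$ in direction $v$ has weight $\omega_\Gamma=\prod_{w\ne v}\Delta x_w$. Both weights are halved once for each wall containing the node or the line. We write
\[
(\phi,\psi)=\sum_{\mathcal K^C}\omega_x\phi_x\psi_x,\qquad
(g,\eta)=\sum_{\mathcal K^I}\omega_x\av{g_x\eta_x},\qquad
\norm g_\beta^2=(\beta g,g).
\]
Stars denote adjoints in these inner products.

Let $\delta_v$ be the difference of the two neighbors in direction $v$, divided by $\Delta x_v$, and set it to zero on walls normal to that direction. Define $G\phi=\sum_v\Omega_v\delta_v\phi$. Away from walls, $G^*g=-\sum_v\delta_v\av{\Omega_vg}$. With $y^\pm=\max(\pm y,0)$, the upwind operator $L$ is given by
\[
(Lg,\eta)=\sum_\Gamma\omega_\Gamma\Big[\sum_{x<\tilde x}\big\langle(\Omega_v^+g_x-\Omega_v^-g_{\tilde x})(\eta_x-\eta_{\tilde x})\big\rangle
+\sum_z\big\langle(\mu^+g_z-\rho_z\mu^-g_z')\eta_z\big\rangle\Big].
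\]
Here $x<\tilde x$ runs over consecutive $\mathcal K^I$ nodes of $\Gamma$. The index $z$ runs over the ends of $\Gamma$, of which there are none in the periodic case. At an end, $\mu$ is the outward normal component of $\Omega$, and a subscript $z$ on a grid function denotes its nearest value on $\Gamma$. With $B_z=B(T_B(z))$, the full transport form is
\begin{align*}
a(\phi,g;\psi,\eta)={}&(G\phi,\eta)-(g,G\psi)+\eps(Lg,\eta)\\
&+\frac1\eps\sum_{\Gamma,z}\omega_\Gamma(1-\rho_z)\Big[(\phi_z-B_z)\av{\mu^-(\psi_z+\eps\eta_z)}+\eps\psi_z\av{\mu^+g_z}\Big].
\end{align*}
The wall terms come from the upwind flux of $\phi+\eps g$. For $d=2$ and periodic boundaries, this is the discretization of \cite{PK}.

For a constant $T_*\ge0$, put $B_*=B(T_*)$ and define
\begin{gather*}
H(T|T_*)=\tfrac15(|T|^5-|T_*|^5)-B_*(T-T_*),\qquad
\mathcal I_*=\frac1\eps\sum_{\Gamma,z}\omega_\Gamma(1-\rho_z)\av{\mu^+}(B_z-B_*)^2,\\
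e_*=\norm{\phi-B_*}^2+\eps^2\norm g^2+2\big(c_\nu,H(T|T_*)\big).
\end{gather*}
For $T_*=0$ we write $e$. Up to a constant factor, $e$ is the energy of \cite{PK}. If a negative temperature occurs, we set $B(T)=|T|^3T$.

\begin{lemma}\label{lem:a}
For all $\phi$ and $g$ we have $(Lg,g)\ge0$ and $2a(\phi,g;\phi-B_*,g)\ge-\mathcal I_*$.
\end{lemma}
\begin{proof}
Telescoping along each line gives
\begin{equation}\label{eq:Lgg}
2(Lg,g)=\sum_\Gamma\omega_\Gamma\Big[\sum_{x<\tilde x}\av{|\Omega_v|(g_x-g_{\tilde x})^2}+\sum_z\av{\mu^+(g_z^2+g_z'^2-2\rho_zg_zg_z')}\Big]\ge0 .
\end{equation}
In $a(\phi,g;\phi-B_*,g)$ the terms with $G$ cancel. Put $p=\phi_z-B_*$, $b=B_z-B_*$ and $q=\eps g_z$. The end $z$ contributes to $2a$ the amount
\[
\frac{\omega_\Gamma}{\eps}\Big\langle\mu^+\Big[\rho_z(q-q')^2+(1-\rho_z)\big((p+q)^2+(p+q'-b)^2-b^2\big)\Big]\Big\rangle .
\]
Only the term $-b^2$ can be negative.
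\end{proof}

\subsection{Dynamical low-rank approximation}

We regard $g$ as a matrix with rows indexed by nodes and columns by directions. For subspaces $\mathcal X\subset\R^{\mathcal K^I}$ and $\mathcal U\subset\mathcal V$, let $P$ and $Q$ be the orthogonal projections acting in space and in angle, and let $Q'=I-Q$. The projection $Q$ commutes with every operator that acts only in space. Angular orthogonality refers to the quadrature weights. The importance of this choice for energy estimates was pointed out in \cite{LJZX1}.

Suppose $g^n=PQg^n$. The parallel BUG integrator \cite{CKL24} makes three independent Galerkin steps: the K-step gives $g^K\in\operatorname{ran}Q$, the L-step gives $g^L\in\operatorname{ran}P$, and the S-step gives $g^S\in\operatorname{ran}PQ$. It then forms
\begin{equation}\label{eq:par}
\hat g=g^S+(I-P)g^K+Q'g^L .
\end{equation}

The rank is reduced by a conservative truncation, as in \cite{EOS,PFK}. Let $\mathcal W$ be the span of the $\Omega_v$, together with the $|\Omega_v|-\av{|\Omega_v|}$ if there are walls. Take the part of $\hat g$ orthogonal to $\mathcal W$, and add its leading right singular vectors to $\mathcal W$ until the projection $g^{n+1}$ of $\hat g$ onto the resulting space $\mathcal U^{n+1}$ satisfies $\norm{g^{n+1}-\hat g}\le\vartheta$. Then
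\begin{equation}\label{eq:trunc}
G^*g^{n+1}=G^*\hat g,\qquad \norm{g^{n+1}}_\beta\le\norm{\hat g}_\beta\quad\text{for every }\beta(x)\ge0 .
\end{equation}
From now on $\tau=\Delta t$ and $A=\eps^2+\tau\sigma$.

\section{The IMEX parallel scheme for the macro--micro equations}\label{sec:imex}

In this section the domain is periodic, $\sigma_0=\min\sigma>0$, and $\kappa=\max\sigma/\sigma_0$ is the opacity contrast.

The implicit-explicit (IMEX) scheme of \cite{PK} first appends the vectors $\sigma^{-1}\delta_vB(T^n)$ to the spatial basis and the vectors $\Omega_v$ to the angular basis. This defines $\mathcal X$ and $\mathcal U$. With
\[
R=\eps^2g^n-\tau\eps Lg^n-\tau G\phi^n,
\]
its three substeps are
\begin{equation}\label{eq:KLS}
g^K=A^{-1}QR,\qquad g^L=(PAP)^{-1}PR,\qquad g^S=Qg^L,
\end{equation}
where $PAP$ is inverted on $\mathcal X$. They are followed by \eqref{eq:par}, by the truncation, and by
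\begin{equation}\label{eq:macro}
\phi^{n+1}-\phi^n=\tau G^*g^{n+1}-\tau\sigma^ah,\quad
c_\nu(T^{n+1}-T^n)=\tau\sigma^ah,\quad
\eps^2h=\phi^{n+1}-B(T^{n+1}).
\end{equation}

\subsection{Energy stability}

Let $M$ and $\bar M$ be the maximum and the average of $\sum_v|\Omega_v|/\Delta x_v$ over all directions, and set
\[
\alpha=1-\frac{\kappa-1}{4\sqrt\kappa}.
\]

\begin{theorem}[Sharp opacity threshold]\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa<9+4\sqrt5$, then $\alpha>0$, and the scheme satisfies $e^{n+1}\le e^n$ whenever
\begin{equation}\label{eq:cfl}
(M+\bar M)\,\tau\le\eps+\frac{\alpha\sigma_0}{2M}.
\end{equation}
\item[(b)] Let $\kappa\ge9+4\sqrt5$, $d=2$ and $\Delta x_1=\Delta x_2=1$, with $N_1,N_2$ even. For every $\tau>0$ there are $\eps>0$, cross-sections with $\sigma^a>0$ and $\sigma\in\{1,\kappa\}$, and data with $\phi^0,T^0>0$ and $g^0$ of rank one, such that $e^1>e^0$ for every tolerance.
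\item[(c)] If the S-step is dropped and $g^S$ is replaced by $Pg^K$, then $e^{n+1}\le e^n$ holds for every $\kappa$ under \eqref{eq:cfl} with $\alpha$ replaced by $1$.
\end{enumerate}
\end{theorem}

For square cells in two dimensions we have $\bar M\le M\le\sqrt2/\Delta x$. Hence a condition $\tau\le c(\eps\Delta x+\sigma_0\Delta x^2)$ with some $c=c(\kappa)>0$ guarantees energy stability if and only if $\kappa<9+4\sqrt5$. On such grids, the condition in (c) is weaker than the CFL condition of \cite{PK}.

The threshold comes from the following bound on the failure of Galerkin orthogonality.

\begin{lemma}\label{lem:res}
The update \eqref{eq:par}, \eqref{eq:KLS} satisfies $(A\hat g-R,\hat g)\le(1-\alpha)\tau\norm{\hat g}_\sigma^2$.
\end{lemma}
\begin{proof}
The part $Q'\hat g=Q'g^L$ lies in $\operatorname{ran}P$ and satisfies $P(AQ'\hat g-Q'R)=0$. It therefore contributes nothing to the left-hand side.

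Write $Q\hat g=g^S+g_\perp$ with $g_\perp=(I-P)g^K$, and put $\zeta=Q\hat g-g^K\in\operatorname{ran}P$. Then $Q(A\hat g-R)=A\zeta$. Since $PAg^S=PQR=PAg^K$, we get $PA\zeta=PAg_\perp=\tau P\sigma g_\perp$. Thus
\[
(A\hat g-R,\hat g)=(A\zeta,g^S+g_\perp)=\tau(\sigma g_\perp,g^S)+\norm\zeta_A^2 .
\]
Decompose $g_\perp=p+q$, where $p\in\operatorname{ran}P$ and $P\sigma q=0$. From $\norm\zeta_A^2=\tau(\sigma p,\zeta)$ and $A\ge\tau\sigma$ we obtain $\norm\zeta_A^2\le\tau\norm p_\sigma^2$. Consequently,
\[
(A\hat g-R,\hat g)\le\tau(\sigma p,g^S+p).
\]

Wielandt's inequality \cite[Section~7.4]{HJ} states that $|(\sigma y,\tilde y)|\le\gamma\norm y_\sigma\norm{\tilde y}_\sigma$ whenever $(y,\tilde y)=0$, where $\gamma=(\kappa-1)/(\kappa+1)$. Applied to $p$ and $g_\perp$, it gives $\norm p_\sigma^2\le\gamma^2(\norm p_\sigma^2+\norm q_\sigma^2)$. Equivalently, $\norm p_\sigma\le\frac{\kappa-1}{2\sqrt\kappa}\norm q_\sigma$. Hence
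\[
(\sigma p,g^S+p)\le\frac{\kappa-1}{4\sqrt\kappa}\big(\norm q_\sigma^2+\norm{g^S+p}_\sigma^2\big)=(1-\alpha)\norm{Q\hat g}_\sigma^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) The inequality $\alpha>0$ is equivalent to $\sqrt\kappa<2+\sqrt5$. We follow the energy method of \cite{LiuM,EHK,PK}. Put $\Delta\phi=\phi^{n+1}-\phi^n$ and $\Delta g=\hat g-g^n$. Test \eqref{eq:macro} with $\phi^{n+1}$ and $B(T^{n+1})$. The convexity of $|T|^5$ and \eqref{eq:trunc} give
\[
e^{n+1}-e^n\le-\norm{\Delta\phi}^2+2\tau(G\phi^{n+1},\hat g)+\eps^2(\norm{\hat g}^2-\norm{g^n}^2).
\]
Lemma~\ref{lem:res} reads
\[
\eps^2(\norm{\hat g}^2-\norm{g^n}^2+\norm{\Delta g}^2)+2\tau\eps(Lg^n,\hat g)+2\tau(G\phi^n,\hat g)\le-2\alpha\tau\norm{\hat g}_\sigma^2 .
\]
With $J=2(L\hat g,\hat g)$, the two inequalities yield
\begin{align*}
e^{n+1}-e^n&\le2\tau(\Delta\phi,G^*\hat g)-\norm{\Delta\phi}^2+2\tau\eps(\Delta g,L^*\hat g)-\eps^2\norm{\Delta g}^2-\tau\eps J-2\alpha\tau\norm{\hat g}_\sigma^2\\
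&\le\tau^2\big(\norm{G^*\hat g}^2+\norm{L^*\hat g}^2\big)-\tau\eps J-2\alpha\tau\sigma_0\norm{\hat g}^2 .
\end{align*}
Let $D_v$ be the forward difference with step $\Delta x_v$. By \eqref{eq:Lgg}, $J=\sum_v\Delta x_v\norm{|\Omega_v|^{1/2}D_v\hat g}^2$, so $J\le4M\norm{\hat g}^2$. The Cauchy--Schwarz inequality with weights $|\Omega_v|/\Delta x_v$ gives $\norm{L^*\hat g}^2\le MJ$ and $\norm{G^*\hat g}^2\le\bar MJ$. The right-hand side above is therefore nonpositive under \eqref{eq:cfl}.

(c) Now $\hat g=g^K+Q'g^L$, so $(A\hat g-R,\hat g)=0$. The argument for (a) applies with $\alpha=1$.

(b) Let $\xi_i=1,1,-1,-1$ for $i\equiv0,1,2,3\pmod4$. Let $\sigma=1$ for even $i_1$ and $\sigma=\kappa$ for odd $i_1$, and let $\sigma^a=\eps^3$. Below, upper signs refer to even $i_1$ and lower signs to odd $i_1$. With $\gamma$ as in Lemma~\ref{lem:res}, choose
\[
g^0=\xi_{i_1}\Omega_1,\qquad B(T^0)=3+(1+\xi_{i_1})\xi_{i_2},\qquad
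\delta_1\phi^0=-\sigma(3\gamma\pm2)\xi_{i_1},
\]
where $\phi^0>0$ depends only on $i_1$. Such a $\phi^0$ exists because its prescribed difference changes sign under $i_1\mapsto i_1+2$.

The two appended spatial vectors are odd under the shift $i_2\mapsto i_2+2$, while $\xi_{i_1}$ and $G\phi^0$ are even. Even and odd functions are orthogonal, and multiplication by $\sigma$ preserves both classes. So the appended vectors do not affect the following computation.

As $\eps\to0$ we have $A\to\tau\sigma$ and $R\to-\tau G\phi^0$. Hence
\[
g^K\to(3\gamma\pm2)g^0,\qquad
g^L,g^S\to\frac{(3\gamma+2)+\kappa(3\gamma-2)}{1+\kappa}\,g^0=\gamma g^0,\qquad
\hat g\to g^\infty:=(\gamma\pm2)g^0 .
\]
Since $\sigma^a/\eps^2\to0$, \eqref{eq:macro} gives $T^1\to T^0$ and $\phi^1\to\phi^0+\tau G^*g^\infty$. Therefore
\[
e^1-e^0\to2\tau(G\phi^0,g^\infty)+\tau^2\norm{G^*g^\infty}^2
=\tau(\kappa+1)(5\gamma^2-4)\norm{g^0}^2+\tau^2\norm{G^*g^\infty}^2 .
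\]
The last term is positive, and $5\gamma^2\ge4$ is equivalent to $\kappa\ge9+4\sqrt5$.
\end{proof}

\begin{remark}
The limit in (b) involves only the angular vector $\Omega_1$. It is therefore the same if the angular basis is orthonormalized without the quadrature weights.

The energy can also grow in a pure absorber with $h^0=0$. Take $\sigma^s=0$, $\kappa=199$, $\tau=\eps^2$ and $g^0=11\xi_{i_1}\Omega_1$. Let $\phi^0=B(T^0)$ depend only on $i_1$, with $\delta_1\phi^0=-\sigma\xi_{i_1}$, so that $\mathcal X$ is spanned by $\xi_{i_1}$. Then $\hat g=(\frac{111}{101}\pm\frac{99}{40})\xi_{i_1}\Omega_1+O(\eps)$, and $\phi,T$ change by $O(\eps^2)$. Thus
\begin{align*}
e^1-e^0&=\eps^2\big(\norm{g^1}^2-\norm{g^0}^2+2(G\phi^0,\hat g)\big)+O(\eps^4)\\
&=\eps^2\norm{\xi_{i_1}\Omega_1}^2\big(156.58\ldots+O(\eps)\big).
\end{align*}
\end{remark}

\section{An AP parallel low-rank scheme with uniform convergence}\label{sec:new}

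Implicit substeps alone do not make \eqref{eq:par} stable. Consider the norm-preserving equation $\dot Y=ZY+YZ^\top$ with $Z=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $Y^0=\operatorname{diag}(1,0)$. Backward Euler substeps give $\norm{Y^1}_F^2=1+2\tau^2/(1+\tau^2)^2>1$ for every $\tau>0$, because the new directions gain energy that the coefficient block does not lose.

We therefore replace the L- and S-steps by one step that exchanges energy between old and new directions through a skew-symmetric coupling. Combining independent implicit steps is an idea from additive splitting \cite{LNT}.

Fix $0\le T_-\le T_+\le\infty$, and let $\chi$ be the nearest-point map from $\R$ onto $[B(T_-),B(T_+)]$. The state consists of $\phi^n$, of $T^n\in[T_-,T_+]$, of a space $\mathcal U^n\supset\mathcal W$ of dimension $r$ with projection $Q$, and of $g^n=Qg^n$. The cross-sections are arbitrary nonnegative grid functions and may change from step to step. Choose a space $\mathcal X$, with projection $P$, that contains the columns of $g^n$. One step has three parts.

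\begin{enumerate}
\item \textbf{Parallel update.}

\textbf{K-step:} Find $\phi^{n+1}$, $T^{n+1}\ge0$ and $g^K=Qg^K$ such that, for all $\psi$ and all $\eta=Q\eta$,
\begin{subequations}\label{eq:K}
\begin{gather}
(\phi^{n+1}-\phi^n+\tau\sigma^ah,\psi)+(Ag^K-\eps^2g^n,\eta)+\tau a(\phi^{n+1},g^K;\psi,\eta)=0,\label{eq:K1}\\
c_\nu(T^{n+1}-T^n)=\tau\sigma^ah,\qquad\eps^2h=\chi(\phi^{n+1})-B(T^{n+1}).\label{eq:K2}
\end{gather}
\end{subequations}

\textbf{Exchange step:} Independently, find $s=PQs$ and $\ell=PQ'\ell$ such that
\begin{equation}\label{eq:X}
\eps^2(s-g^n)=\tau\eps PQL^*\ell,\qquad PA\ell=-\tau\eps PQ'Ls .
\end{equation}

\item \textbf{Augmentation.} Set
\begin{equation}\label{eq:aug}
\hat g=g^K+\eps^2A^{-1}(s-g^n)+\ell .
\end{equation}

\item \textbf{Conservative truncation.} Compute $g^{n+1}$ and $\mathcal U^{n+1}$ as in Section~\ref{sec:back}.
\end{enumerate}

There are two natural choices of $\mathcal X$. In the \emph{tangent variant}, $\mathcal X$ is the column space of $g^n$. Then \eqref{eq:X} has at most $rN_q$ unknowns, like an L-step, and $\hat g$ has rank at most $2r$. In the \emph{complete variant}, $P=I$, and \eqref{eq:X} becomes
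\[
(I+\tau^2QL^*A^{-1}Q'LQ)\,s=g^n,\qquad\ell=-\tau\eps A^{-1}Q'Ls .
\]
This is a sparse symmetric positive definite system with $r$ unknowns per node. The operator $L$ is a sum of $2d$ Kronecker products, or $4d$ with walls, so $\ell$ is available in factored form with rank at most $2dr$ or $4dr$. In neither variant is an equation solved at the enlarged rank.

\begin{theorem}[Solvability, temperature bounds and conservation]\label{thm:solve}
For all $\tau,\eps>0$, the systems \eqref{eq:K} and \eqref{eq:X} have unique solutions, and $T_-\le T^{n+1}\le T_+$. At each node that does not enter the wall terms,
\begin{equation}\label{eq:cons}
(\phi^{n+1}+c_\nu T^{n+1})-(\phi^n+c_\nu T^n)=\tau G^*g^K .
\end{equation}
For periodic or purely reflecting boundaries, $(\phi^n+c_\nu T^n,1)$ is constant in $n$.
\end{theorem}
\begin{proof}
Given $\phi^{n+1}$, \eqref{eq:K2} has a unique nonnegative solution at each node. It lies between $T^n$ and $\chi(\phi^{n+1})^{1/4}$, and it is continuous and nondecreasing in $\phi^{n+1}$. Substitute $\tau\sigma^ah=c_\nu(T^{n+1}-T^n)$ in \eqref{eq:K1}. The linear part of $a$ is nonnegative, by Lemma~\ref{lem:a} with $B_z=B_*=0$. So \eqref{eq:K1} is an equation for a continuous, strongly monotone map on a finite-dimensional space, and it has exactly one solution.

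Testing \eqref{eq:X} with $s$ and $\ell$ and adding gives
\begin{equation}\label{eq:Xid}
\eps^2(s-g^n,s)+\norm\ell_A^2=0 .
\end{equation}
Hence this square linear system is injective, and so uniquely solvable. For the conservation laws, take $\eta=0$ in \eqref{eq:K1} and let $\psi$ be a nodal indicator or the constant $1$.
\end{proof}

\subsection{AP property}

\begin{theorem}\label{thm:ap}
Fix $\tau$, a periodic grid and positive cross-sections. Let $\eps\to0$ with $g^n$ bounded, $T^n\to T_R^n$ and $\phi^n\to B_R^n:=B(T_R^n)$. Then
\[
T^{n+1}\to T_R^{n+1},\qquad\phi^{n+1}\to B_R^{n+1},\qquad g^{n+1}\to-\sigma^{-1}GB_R^{n+1},
\]
where $T_R^{n+1}$ is given by the backward Euler discretization of \eqref{eq:ross},
\[
c_\nu(T_R^{n+1}-T_R^n)+B_R^{n+1}-B_R^n=\frac\tau3\sum_v\delta_v\big(\sigma^{-1}\delta_vB_R^{n+1}\big).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:energy} below, $\phi^{n+1}$, $T^{n+1}$ and $g^K$ are bounded. By \eqref{eq:K2}, so is $h$. Identity \eqref{eq:Xid} gives $\norm s\le\norm{g^n}$ and $\norm\ell_A\le\eps\norm{g^n}$, so $\hat g-g^K=O(\eps)$. Equation \eqref{eq:K1} gives $g^K=-\sigma^{-1}G\phi^{n+1}+O(\eps)$. The leading term takes values in $\mathcal W$ and survives the truncation.

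By \eqref{eq:cons}, every limit point $(\phi,T)$ satisfies $B(T)=\chi(\phi)$ and
\[
\phi+c_\nu T-\frac\tau3\sum_v\delta_v(\sigma^{-1}\delta_v\phi)=B_R^n+c_\nu T_R^n .
\]
Evaluating this at a maximum and at a minimum of $\phi$ shows $B(T_-)\le\phi\le B(T_+)$. Thus $\phi=B(T)$. By monotonicity the resulting equation has only one solution, so the whole family converges.
\end{proof}

\subsection{Energy stability}

\begin{theorem}\label{thm:energy}
For all $\tau,\eps>0$, all nonnegative cross-sections, all $\vartheta\ge0$, every choice of $\mathcal X$ and every $T_*\ge0$,
\[
e_*^{n+1}+\tau\norm{g^{n+1}}_\sigma^2+\tau\norm{g^K}_\sigma^2\le e_*^n+\tau\mathcal I_* .
\]
In particular, $e^{n+1}\le e^n$ for periodic, purely reflecting or cold ($T_B=0$) boundaries. If all transmitting walls have the temperature $T_*$, then $e_*^{n+1}\le e_*^n$.
\end{theorem}

The following inequality replaces Galerkin orthogonality. We state it in the generality needed for the error analysis.

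\begin{lemma}\label{lem:key}
Let $u=Qu$, $s=Qs$ and $\ell=Q'\ell$, and let $y$ be arbitrary. Put $\hat u=u+\eps^2A^{-1}(s-Qy)+\ell$. Then
\[
\norm{\hat u}_A^2+\tau\norm u_\sigma^2+\tau\norm\ell_\sigma^2-\eps^2\norm y^2
\le2(Au-\eps^2y,u)+2\eps^2(s-y,s)+2(A\ell-\eps^2y,\ell).
\]
\end{lemma}
\begin{proof}
Put $\delta=s-Qy$. Since $A$ commutes with $Q$ and $A\ge\eps^2$,
\[
\norm{\hat u}_A^2\le\norm u_A^2+\norm\ell_A^2+2\eps^2(u,\delta)+\eps^2\norm\delta^2 .
\]
The right-hand side of the claim equals
\[
\norm u_A^2+\norm\ell_A^2+\tau\norm u_\sigma^2+\tau\norm\ell_\sigma^2-\eps^2\norm y^2
+\eps^2\big[\norm{u-Qy}^2+2(\delta,s)+\norm{\ell-Q'y}^2\big].
\]
It remains to note that $\norm{u-Qy}^2+2(\delta,s)-2(u,\delta)-\norm\delta^2=\norm{u-s}^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Apply Lemma~\ref{lem:key} with $u=g^K$ and $y=g^n$. By \eqref{eq:Xid} and $(g^n,\ell)=0$, the last two terms cancel. With \eqref{eq:trunc} we obtain
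\[
\eps^2\norm{g^{n+1}}^2-\eps^2\norm{g^n}^2+\tau\norm{g^{n+1}}_\sigma^2+\tau\norm{g^K}_\sigma^2\le2(Ag^K-\eps^2g^n,g^K).
\]
Test \eqref{eq:K1} with $(\phi^{n+1}-B_*,g^K)$ and \eqref{eq:K2} with $B(T^{n+1})-B_*$. By convexity and Lemma~\ref{lem:a},
\[
e_*^{n+1}-e_*^n+\tau\norm{g^{n+1}}_\sigma^2+\tau\norm{g^K}_\sigma^2\le\tau\mathcal I_*-2\tau\big(\sigma^ah,\phi^{n+1}-B(T^{n+1})\big).
\]
Since $B(T^{n+1})$ lies in the range of $\chi$, the numbers $\eps^2h=\chi(\phi^{n+1})-B(T^{n+1})$ and $\phi^{n+1}-B(T^{n+1})$ never have opposite signs. The last term is therefore nonpositive.
\end{proof}

\subsection{Convergence}\label{sec:conv}

Let the domain be periodic, let $0<\eps\le1$, and fix $0<T_-<T_1\le T_2<T_+<\infty$. Assume that $c_\nu(x)>0$, $\sigma^a(x,T)>0$ and $\sigma^s(x,T)\ge0$ are smooth on $\mathcal D\times[T_-,T_+]$. This includes laws such as $\sigma^a\propto T^{-3}$.

Take smooth data with $T_1\le T\le T_2$ and $B(T_1)\le f\le B(T_2)$. These bounds define an invariant region of \eqref{eq:rte}, so the solution is global and smooth. We mark it by bars, and write $\bar T^n,\bar\phi^n,\bar g^n$ for its nodal values at $t_n=n\tau$. Let $\Lambda$ bound all $(t,x)$-derivatives of $\bar T,\bar g,\bar h$ of order at most three on $[0,t_{\rm end}]$.

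Start the scheme from $\bar\phi^0$, $\bar T^0$ and the truncation of $\bar g^0$. In step $n$, evaluate the cross-sections at $T^n$, using on $\mathcal K^I$ the average over the neighboring nodes.

\begin{theorem}[Uniform error bound]\label{thm:conv}
For all $\tau>0$, all grids and all $\vartheta\ge0$, the complete variant satisfies
\begin{multline*}
\max_{t_n\le t_{\rm end}}\big(\norm{T^n-\bar T^n}+\norm{\phi^n-\bar\phi^n}+\eps\norm{g^n-\bar g^n}\big)
+\Big(\tau\sum_{0<t_n\le t_{\rm end}}\norm{g^n-\bar g^n}^2\Big)^{1/2}\\
\le C\Big(\tau+\Delta x+\vartheta+\frac{\eps^2\vartheta}{\tau}\Big).
\end{multline*}
The constant $C$ depends only on $\Lambda$, $t_{\rm end}$, $\mathcal D$, the four temperature bounds and the coefficients.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The tolerance $\vartheta=\tau^2/(\tau+\eps^2)$ thus gives first order in every regime. The next result reduces the uniform bound on $\Lambda$ to a condition on the data, namely the bounded-derivative condition of Kreiss \cite{Kreiss}.

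\begin{proposition}\label{prop:reg}
Fix the quadrature, and let the data be bounded in every $C^k(\mathcal D)$, uniformly in $\eps$. Suppose they are well prepared: at $t=0$, the $(t,x)$-derivatives of $\bar f$ and $\bar T$ of order at most eight, computed from \eqref{eq:rte}, are bounded uniformly in $\eps$. Then for every $t_{\rm end}$ the bound $\Lambda$ can be chosen independently of $\eps\in(0,1]$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:reg}.
\end{proof}

\begin{remark}
Some preparation of the data is necessary. For spatially constant data with $\sigma=1$, $g^0=\Omega_1$ and $\tau=\eps^2$, we have $g^1=\Omega_1/2$ and $\bar g^1=\exp(-1)\,\Omega_1$. Then $\eps\norm{g^1-\bar g^1}$ is a fixed positive multiple of $\sqrt\tau$.
\end{remark}

\begin{remark}
Apart from energy stability, the proof uses the truncation only through $\norm{g^{n+1}-\hat g}\le\vartheta$ and $\mathcal W\subset\mathcal U^{n+1}$. It therefore also covers the tangent variant, if $\vartheta$ is increased by the largest distance between the updates \eqref{eq:aug} of the two variants along the computed solution.
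\end{remark}

\section*{Conclusions and outlook}

The parallel scheme of \cite{PK} is energy stable under a mixed CFL condition exactly for opacity contrasts below $9+4\sqrt5$. The obstruction is its S-step, and removing that step restores stability at no cost. With an implicit K-step and an independent exchange step, one obtains temperature bounds, stability without restrictions, and first-order convergence uniformly in the Knudsen number.

The price is one monotone nonlinear solve and one linear solve per step. We report no numerical experiments. The error bound does not cover walls or initial layers. We have not bounded the rank selected by the truncation, and we have not shown that the scalar flux stays nonnegative.

\appendix

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

The proof is a discrete relative entropy argument \cite{Daf}. We build a counterpart of every stage of the scheme from the exact solution and apply Lemma~\ref{lem:key} to the differences.

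If $\tau$ exceeds a fixed $\tau_0>0$, the claim holds because Theorems~\ref{thm:solve} and \ref{thm:energy} bound its left-hand side by a constant. So let $\tau\le\tau_0$, with $\tau_0$ fixed in Step~4. A tilde denotes a numerical quantity minus its barred counterpart, and $O(\lambda)$ is a grid function of norm at most $C\lambda$. Let $\sigma_0>0$ be a lower bound for $\sigma$, and put
\[
E^n=\norm{\tilde\phi^n}^2+\eps^2\norm{\tilde g^n}^2+2\big(c_\nu,H(T^n|\bar T^n)\big),\qquad
\lambda=\tau+\Delta x+\sqrt{E^n}.
\]
On $[T_-,T_+]$, the function $H(T|\bar T)$ is comparable to $(T-\bar T)^2$.

Let $\norm u_k$ be the sum of the norms of all differences of $u$ of order at most $k$, formed with the $D_v$. The operators $Q$, $L$ and $L^*$ commute with the $D_v$, and
\begin{equation}\label{eq:sob}
\norm{Lu}_k+\norm{L^*u}_k\le C\norm u_{k+1},\qquad
\norm{(L+L^*)u}\le C\Delta x\norm u_2,\qquad
\norm{G^*u}\le C\norm u_1 .
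\end{equation}

\paragraph{Step 1: consistency.}
In what follows, $\sigma$ and $\sigma^a$ are the numerical cross-sections of step $n$. They differ from the exact ones at $t_{n+1}$ by $O(\lambda)$. Write $\bar h=\bar h^{n+1}$. Taylor expansion of \eqref{eq:mm} gives
\begin{subequations}
\begin{align}
A\bar g^{n+1}-\eps^2\bar g^n+\tau\eps L\bar g^{n+1}+\tau G\bar\phi^{n+1}&=\tau O(\lambda),\label{eq:c1}\\
\bar\phi^{n+1}-\bar\phi^n-\tau G^*\bar g^{n+1}+\tau\sigma^a\bar h&=\tau O(\lambda),\label{eq:c2}\\
c_\nu(\bar T^{n+1}-\bar T^n)-\tau\sigma^a\bar h&=\tau O(\lambda).\label{eq:c3}
\end{align}
\end{subequations}
Now solve \eqref{eq:mmg} for $\bar g$ by dividing by the exact cross-section. The term with $\Omega\cdot\nabla\bar\phi$ is annihilated by $Q'$, and the other terms carry a factor $\eps$. Hence, for any space $\mathcal U^n\supset\mathcal W$,
\begin{equation}\label{eq:small}
\norm{Q'\bar g^n}_2+\norm{Q'\bar g^{n+1}}_2\le C\eps .
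\end{equation}

\paragraph{Step 2: comparison stages.}
Define
\[
\bar\ell=Q'\bar g^{n+1},\qquad\bar\delta=\frac\tau\eps QL^*\bar\ell,\qquad
\bar s=Q\bar g^n+\bar\delta,\qquad\bar g^K=Q\bar g^{n+1}-\bar\delta .
\]
Let $\bar y=Q'\bar y$ be the solution of
\begin{equation}\label{eq:ybar}
\bar y+\frac\tau\eps Q'L\bar y=Q'\bar g^n .
\end{equation}
This function accounts for the transport within the discarded directions. Since $(Lu,u)\ge0$, the solution operator of \eqref{eq:ybar} is a contraction, and it commutes with the $D_v$. Together with \eqref{eq:sob} and \eqref{eq:small}, this gives
\begin{equation}\label{eq:bounds}
\norm{\bar y}\le\norm{Q'\bar g^n},\qquad\norm{\bar y-Q'\bar g^n}_1+\norm{\bar\delta}_1\le C\tau .
\end{equation}
Put $y=g^n-Q\bar g^n-\bar y$. Because $g^n=Qg^n$, we have $Q'y=-\bar y$ and
\begin{equation}\label{eq:y}
\norm y^2=\norm{g^n-Q\bar g^n}^2+\norm{\bar y}^2\le\norm{\tilde g^n}^2 .
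\end{equation}

Set $u=g^K-\bar g^K$. We claim that
\begin{subequations}\label{eq:err}
\begin{align}
Au-\eps^2Qy+\tau\eps QLu+\tau G\tilde\phi^{n+1}&=\tau O(\lambda),\label{eq:e1}\\
\eps^2(\tilde s-Qy)-\tau\eps QL^*\tilde\ell&=0,\label{eq:e2}\\
A\tilde\ell-\eps^2Q'y+\tau\eps Q'L\tilde s&=\tau O(\lambda).\label{eq:e3}
\end{align}
\end{subequations}
For \eqref{eq:e1}, apply $Q$ to \eqref{eq:c1} and insert $\bar g^{n+1}=\bar g^K+\bar\delta+\bar\ell$. The terms containing $\bar\delta$ or $\bar\ell$ are
\[
A\bar\delta+\tau\eps QL(\bar\delta+\bar\ell)=\tau\sigma\bar\delta+\tau\eps QL\bar\delta+\tau\eps Q(L+L^*)\bar\ell=\tau O(\tau+\Delta x).
\]
Subtracting the result from the K-step gives \eqref{eq:e1}. Equation \eqref{eq:e2} follows from the definition of $\bar s$.

For \eqref{eq:e3}, apply $Q'$ to \eqref{eq:c1} and use \eqref{eq:ybar}. This gives
\[
A\bar\ell-\eps^2\bar y+\tau\eps Q'L(\bar g^{n+1}-\bar y)=\tau O(\lambda).
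\]
By \eqref{eq:bounds}, the difference
\[
\bar g^{n+1}-\bar y-\bar s=(\bar g^{n+1}-\bar g^n)+(Q'\bar g^n-\bar y)-\bar\delta
\]
is at most $C\tau$ in $\norm\cdot_1$. We may thus replace $\bar g^{n+1}-\bar y$ by $\bar s$ and subtract from \eqref{eq:X}.

\paragraph{Step 3: energy estimate.}
Let $w=\hat g-\bar g^{n+1}$, and let $\hat E$ be $E^{n+1}$ with $w$ in place of $\tilde g^{n+1}$. Apply Lemma~\ref{lem:key} to $u,\tilde s,\tilde\ell,y$. By \eqref{eq:aug}, $\hat u=w+\tau\sigma A^{-1}\bar\delta$, and therefore
\[
\norm{\hat u}_A^2\ge\norm w_A^2+2\tau(\sigma w,\bar\delta)\ge\eps^2\norm w^2+\frac\tau2\norm w_\sigma^2-C\tau^3 .
\]
Insert \eqref{eq:err} into the right-hand side of the lemma. The terms $(L\tilde s,\tilde\ell)$ cancel, and $(Lu,u)\ge0$. By Young's inequality, the defects are absorbed by $\tau\norm u_\sigma^2+\tau\norm{\tilde\ell}_\sigma^2$. With \eqref{eq:y} we obtain
\begin{equation}\label{eq:micro}
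\eps^2\norm w^2+\frac\tau2\norm w_\sigma^2\le\eps^2\norm{\tilde g^n}^2-2\tau(G\tilde\phi^{n+1},u)+C\tau\lambda^2 .
\end{equation}

Next, $G^*\bar g^{n+1}=G^*\bar g^K+G^*\bar\delta=G^*\bar g^K+O(\tau)$. So \eqref{eq:c2} and \eqref{eq:c3} give
\[
\tilde\phi^{n+1}-\tilde\phi^n-\tau G^*u+\tau\sigma^a\tilde h=\tau O(\lambda),\qquad
c_\nu(\tilde T^{n+1}-\tilde T^n)-\tau\sigma^a\tilde h=\tau O(\lambda).
\]
We test these with $\tilde\phi^{n+1}$ and $\tilde B=B(T^{n+1})-B(\bar T^{n+1})$. Two terms need an estimate.

\emph{Absorption.} Put $\zeta=\phi^{n+1}-\chi(\phi^{n+1})$. Then $\tilde\phi^{n+1}-\tilde B=\eps^2\tilde h+\zeta$ and $h\zeta\ge0$. Let $m>0$ be the distance from $[B(T_1),B(T_2)]$ to the endpoints $B(T_\pm)$. Then $|\zeta|\le(|\tilde\phi^{n+1}|-m)^+\le|\tilde\phi^{n+1}|^2/(4m)$. Hence
\[
\tilde h\,(\tilde\phi^{n+1}-\tilde B)\ge-\bar h\zeta\ge-C|\tilde\phi^{n+1}|^2 .
\]

\emph{Temperature.} The function $\Phi(b,z)=H(b+z|b)$ is convex in $z$, with $\partial_z\Phi=B(b+z)-B(b)$. On bounded sets, $|\partial_b\Phi|=|B(b+z)-B(b)-B'(b)z|\le Cz^2$. Thus
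\begin{align*}
(\tilde T^{n+1}-\tilde T^n)\tilde B&\ge\Phi(\bar T^{n+1},\tilde T^{n+1})-\Phi(\bar T^{n+1},\tilde T^n)\\
&\ge H(T^{n+1}|\bar T^{n+1})-H(T^n|\bar T^n)-C\tau|\tilde T^n|^2 .
\end{align*}

Add twice the tested equations to \eqref{eq:micro}. The terms with $G$ cancel, and we are left with
\begin{equation}\label{eq:step}
\hat E+\frac{\tau\sigma_0}2\norm w^2\le E^n+C\tau(\hat E+\lambda^2).
\end{equation}

\paragraph{Step 4: truncation and summation.}
Choose $\tau_0$ such that $C\tau_0\le1/2$ in \eqref{eq:step}. Then
\[
\hat E+\frac{\tau\sigma_0}2\norm w^2\le(1+C\tau)E^n+C\tau(\tau+\Delta x)^2 .
\]
From $\norm{\tilde g^{n+1}}\le\norm w+\vartheta$ and Young's inequality,
\[
\Big(\eps^2+\frac{\tau\sigma_0}8\Big)\norm{\tilde g^{n+1}}^2\le\Big(\eps^2+\frac{\tau\sigma_0}2\Big)\norm w^2+C\tau\Big(\vartheta+\frac{\eps^2\vartheta}\tau\Big)^2 .
\]
Combining the last two inequalities yields
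\[
E^{n+1}+\frac{\tau\sigma_0}8\norm{\tilde g^{n+1}}^2\le(1+C\tau)E^n+C\tau\Big(\tau+\Delta x+\vartheta+\frac{\eps^2\vartheta}\tau\Big)^2 .
\]
Since $E^0\le\eps^2\vartheta^2$, the discrete Gronwall lemma completes the proof. \qed

\section{Proof of Proposition~\ref{prop:reg}}\label{app:reg}

We drop the bars and put $b=B(T)$ and $k=c_\nu/(4T^3)$. Then $f-b=\eps g+\eps^2h$ and
\[
\partial_tf+\eps^{-1}\Omega\cdot\nabla f=-\eps^{-1}\sigma g-\sigma^ah,\qquad k\,\partial_tb=\sigma^ah .
\]
In particular,
\begin{equation}\label{eq:gh}
g=-\sigma^{-1}(I-\av\cdot)(\eps\partial_tf+\Omega\cdot\nabla f),\qquad h=k\,\partial_tb/\sigma^a .
\end{equation}
Let $\partial^j$ denote derivatives in $(t,x)$, and define
\[
\mathcal E(t)=\sum_{|j|\le8}\int_{\mathcal D}\av{|\partial^jf|^2}+k|\partial^jb|^2\,dx .
\]
Let $N(t)$ be the largest modulus at time $t$ of the derivatives of $f$ and $b$ of order at most four. By \eqref{eq:gh}, it suffices to bound $N$.

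\paragraph{A priori estimate.}
Apply $\partial^j$ to the two equations and test with $\partial^jf$ and $\partial^jb$. The transport term vanishes, and the $j$th summand $\mathcal E_j$ of $\mathcal E$ satisfies
\begin{multline*}
\tfrac12\mathcal E_j'+\int\sigma\av{|\partial^jg|^2}+\eps^2\sigma^a|\partial^jh|^2\,dx\\
=\int-\av{[\partial^j,\sigma]g\;\partial^jg}-\eps^2[\partial^j,\sigma^a]h\;\partial^jh-[\partial^j,k]\partial_tb\;\partial^jb+\tfrac12\partial_tk\,|\partial^jb|^2\,dx .
\end{multline*}
By \eqref{eq:gh}, each commutator is a sum of products of derivatives of $f$ and $b$, with coefficients bounded uniformly in $\eps$. Each factor has order at most eight, and the total order is at most nine. So at most one factor has order above four, and the commutators are bounded in $L^2$ by $C(N)(1+\mathcal E^{1/2})$. Young's inequality gives
\begin{equation}\label{eq:tame}
\mathcal E'\le C(N)(1+\mathcal E),
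\end{equation}
with a nondecreasing function $C(\cdot)$ independent of $\eps$.

Since $d\le3$, Sobolev embedding bounds all derivatives of order at most five by $C\mathcal E^{1/2}$. As $\mathcal E(0)$ is uniformly bounded, there are $t_*>0$ and $N_*$, independent of $\eps$, with $N\le N_*$ on $[0,t_*]$.

\paragraph{Continuation.}
Suppose that $\max_{[0,t_{\rm end}]}N\to\infty$ along a sequence $\eps_m$. For $\eps\ge\eps_0>0$, \eqref{eq:rte} is a semilinear hyperbolic system with a bounded solution. Gronwall's inequality along characteristics then bounds all derivatives in terms of $\eps_0$. Hence $\eps_m\to0$.

Pass to a subsequence along which the initial temperatures converge in every $C^k$. On $[T_1,T_2]$, equation \eqref{eq:ross} is a scalar, uniformly parabolic quasilinear equation with smooth coefficients. For smooth periodic data in this range it has a unique global classical solution, which is smooth \cite[Chapter~V]{LSU}. Let $T_R$ be the solution for the limiting data, and let $N_R$ bound the derivatives of $B(T_R)$ of order at most four on $[0,t_{\rm end}]$.

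Choose $N_0>\max(N_*,N_R)$, and let $t_m\ge t_*$ be the first time at which $N=N_0$. By \eqref{eq:tame}, $\mathcal E$ is uniformly bounded on $[0,t_m]$. So are $g$, $h$ and all derivatives of $f$ and $b$ of order at most five.

Along a further subsequence, $t_m\to t_\infty$, and $f$ and $b$ converge in $C^4$ on compact subsets of $[0,t_\infty)\times\mathcal D$. Their limits agree because $f-b=\eps g+\eps^2h$. By \eqref{eq:gh} and $\partial_t(\phi+c_\nu T)+\av{\Omega\cdot\nabla g}=0$, the limiting temperature solves \eqref{eq:ross}. The common limit is therefore $B(T_R)$. The derivatives of order at most four are uniformly Lipschitz on $[0,t_m]$, so $\limsup_mN(t_m)\le N_R<N_0$. This contradicts the choice of $t_m$. \qed

\end{document}
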